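\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\D}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\sE}{\mathsf E}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}

\title{Many-server heavy-traffic limits for time-varying queues\\ with general service times and arbitrary loading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the second-order many-server limit for the $G_t/GI/s_t+GI$ queue, with no restriction on the times at which the system is underloaded, critically loaded or overloaded. The limit holds for every service-time distribution if the staffing never decreases, or if the fluid rate into service is positive almost everywhere. If the service times have a density, the staffing may jump or fall faster than services are completed, subject only to a one-sided differentiability condition. The two extensions cannot be combined: with deterministic service and infinitely differentiable staffing, the central limit theorem can fail throughout an interval of times. An approximation with error $o(\sqrt n)$ remains valid in all these cases. The proof compares the queue with one whose front moves deterministically, and treats the whole time interval at once.
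\end{abstract}

\noindent\emph{MSC.} Primary 60K25; secondary 60F17, 90B22.

\noindent\emph{Key words.} Many-server queues, time-varying staffing, customer abandonment, nonexponential service times, critical loading, functional central limit theorem, Volterra equation.

\section{Introduction}

This paper continues the study of the $G_t/GI/s_t+GI$ queueing model carried out by Liu and Whitt \cite{LW12a,LW12b,LW14}. Customers arrive at a time-varying rate, are served in order of arrival by a large and time-varying number of servers, and leave the queue when their patience runs out. The service times are i.i.d.\ with c.d.f.\ $G$, and the patience times are i.i.d.\ with c.d.f.\ $F$. The fluid approximation was analyzed in \cite{LW12a} and justified by a functional weak law of large numbers (FWLLN) in \cite{LW12b}. The main theorem of \cite{LW14} refines it by a functional central limit theorem (FCLT), under three restrictions. First, $G$ is exponential. Second, the fluid model alternates between finitely many underloaded (UL) and overloaded (OL) intervals, and is critically loaded only at their endpoints. Third, the staffing is smooth and feasible, meaning that it never falls faster than a full system completes services. The extension to nonexponential service was left open there.

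We remove the first two restrictions together, and show how far the third can be removed. Let $X_n(t)$ be the number in the $n$th system, and let $X$, $s$ and $w$ be the fluid content, staffing and head-of-line waiting time. In the basic case of feasible staffing $ns+O(1)$ and a continuous patience hazard rate $h$, the result is $X_n(t)\approx nX(t)+\sqrt n\hat X(t)$, where
\begin{equation}\label{intro}
\hat X(t)=Y(t)+\int_{[0,t]}\hat Q(t-u)\,dG(u)-\int_0^tG^c(t-u)h(w(u))\hat Q(u)\,du .
\end{equation}
Here $Y$ is an explicit noise process, and $\hat Q(t)$ equals $\hat X(t)$, $\hat X(t)^+$ or $0$ according as $X(t)>s(t)$, $X(t)=s(t)$ or $X(t)<s(t)$. Theorem \ref{thG} proves this for every $G$ with $G(0)=0$, whatever the structure of these three sets of times.

Staffing that changes in shifts is generally not feasible. We therefore let services in progress finish when the staffing falls. Theorem \ref{thS} gives the FCLT without feasibility when $G$ has a density. One might expect an FCLT for every $G$ and every smooth staffing function, but Theorem \ref{thNo} shows that this is false. What survives in general is the approximation in Theorem \ref{thApprox}, which is uniform in time, switching points included.

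The closest earlier results each keep a restriction that is dropped here. For the Markovian time-varying model, limits under general loading are in \cite{MMR98,P13}. For general service and patience times with stationary parameters, Mandelbaum and Mom\v cilovi\'c \cite{MM12} treat critical loading, and Aras, Chen and Liu \cite{ACL18} treat overloading; see \cite{DHT10} for phase-type service. Puhalskii and Reed \cite{PR10}, extending Reed \cite{R09}, allow general $G$ and general loading, but with a fixed number of servers and no abandonment. Equation \eqref{intro} with $h=0$ is theirs. They also allow jumps in the fluid arrival process and an atom of $G$ at zero, which we do not. For measure-valued second-order limits without abandonment, see \cite{KR13}. Fluid limits with abandonment are treated in \cite{KR10}, and a convolution form of the fluid model with time-varying arrivals is in \cite{LZ18}.

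Two steps of the proof account for the generality. The first is a comparison with a \emph{frozen} queue, in which the front of the line is placed at its fluid position. The real and frozen queues are nested and differ by $O(\sqrt n)$ customers, all of nearly the same age. This linearizes the abandonment process in all regimes at once. The second is a formula for the flow into service as the running maximum of the smaller of demand and capacity. Differentiating a running maximum goes back to Mandelbaum and Massey \cite{MM95}. Our treatment of the service times follows \cite{KP97,R09,PR10}, and the hazard-rate martingale for abandonments is used in \cite{KR10}. The weighted-norm contraction is standard; see \cite{WC26} for a recent application to loss queues.

Sections \ref{secModel} and \ref{secFluid} define the queueing models and their fluid model. Section \ref{secMain} states the limits. Section \ref{secApprox} proves the FWLLN and the general approximation, Section \ref{secFCLT} proves the FCLTs, and Section \ref{secCor} proves the corollaries on covariances and waiting times. The counterexample is in Section \ref{secEx}.

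\section{A sequence of $G_t/GI/s_t+GI$ models}\label{secModel}

Fix $T>0$. Let $\D$ be the space of right-continuous functions with left limits on $[0,T]$, with the uniform norm $\|\cdot\|$. Unless stated otherwise, $\Rightarrow$ denotes convergence in distribution for this norm, in the sense of \cite{VW96}, with outer expectations where needed. Functions of time are zero on $(-\infty,0)$. We write $G^c\equiv1-G$ and $G*x(t)\equiv\int_{[0,t]}x(t-u)\,dG(u)$.

In model $n$, let $N_n(t)$ count the arrivals in $[0,t]$, with epochs $\tau_1\le\tau_2\le\cdots$. Customers waiting at time $0$ are counted in $N_n(0)$. Let $R_n(t)$ be the number of customers initially in service who are still there at time $t$. The staffing $s_n\in\D$ is deterministic and integer valued. The $i$th arrival has patience time $\eta_i$. The $j$th of the arrivals to enter service does so at time $b_j$ and has service time $\sigma_j$. The i.i.d.\ sequences $\{\eta_i\}$ and $\{\sigma_j\}$ and the pair $(N_n,R_n)$ are independent.

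At each instant we first record arrivals, abandonments, completions and staffing changes. Customers then enter service in order of arrival as long as fewer than $s_n(t)$ are in service. No service is interrupted. (In \cite{LW14}, customers in excess of the staffing level are removed, and the removals are treated as negligible under feasibility.)

Let $E_n(t)$, $A_n(t)$ and $D_n(t)$ count those arrivals who have entered service, abandoned and completed service by time $t$. The numbers in queue, in service and in the system are
\begin{equation}\label{flow}
Q_n=N_n-A_n-E_n,\qquad B_n=R_n+E_n-D_n,\qquad X_n=Q_n+B_n .
\end{equation}
Let $W_n(t)$ be the elapsed wait of the customer at the head of the line, or $0$ if there is none. Let $V_n(t)$ be the wait of a hypothetical arrival at time $t$ with infinite patience.

We write $\bar E_n\equiv E_n/n$ and $\hat E_n\equiv\sqrt n(\bar E_n-E)$, where $E$ is the corresponding fluid function, and similarly for the other counts. The fluid functions for $N_n$, $R_n$ and $s_n$ are $\Lambda$, $R$ and $s$. Waiting times are scaled as $\hat W_n\equiv\sqrt n(W_n-w)$ and $\hat V_n\equiv\sqrt n(V_n-v)$. The following assumptions are in force throughout.

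\begin{itemize}
\item[(A1)] $G(0)=0$, and $F^c(x)=\exp(-\int_0^xh(u)\,du)$ on $[0,T]$ for some nonnegative $h\in\D$. We put $f\equiv hF^c$ and $\bar h\equiv\|h\|$.
\item[(A2)] $\Lambda$ is continuous and strictly increasing with $\Lambda(0)=0$, $R$ is continuous, and $s\in\D$ has bounded variation.
\item[(A3)] $(\hat N_n,\hat R_n)\Rightarrow(\hat N,\hat R)$, where the limit has continuous paths on $[0,T]$, and $\|\hat s_n-\hat s\|\to0$ for some $\hat s\in\D$.
\end{itemize}

The initial condition of \cite{LW14} corresponds to $R_n(0)=X_n(0)\wedge s_n(0)$ and $N_n(0)=(X_n(0)-s_n(0))^+$. A queue of order $n$ at a starting time $t_0>0$ is obtained by taking $R_n=s_n$ on $[0,t_0]$. The term $\hat s$ allows square-root staffing.

Define the \emph{demand} $I_n\equiv N_n-A_n$ and the \emph{capacity} $C_n\equiv s_n-R_n+D_n$. Then $I_n-E_n=Q_n$ and $C_n-E_n=s_n-B_n$. The service rule gives $I_n\wedge C_n\le E_n$ at all times, with equality whenever a customer enters service. Since $E_n$ is nondecreasing,
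\begin{equation}\label{maxmin}
E_n=\Phi(I_n,C_n),\qquad\text{where }\Phi(x,y)(t)\equiv\sup_{0\le u\le t}\bigl(x(u)\wedge y(u)\bigr)^+ .
\end{equation}

\section{The associated deterministic fluid model}\label{secFluid}

The fluid model, the scaled queue and its limit all solve systems of one form. Call a map $\Psi$ on pairs of functions \emph{admissible} if $\Psi(0,0)=0$ and
\[
|\Psi(\alpha,\gamma)(t)-\Psi(\alpha',\gamma')(t)|\le\sup_{u\le t}\max\{|\alpha(u)-\alpha'(u)|,\,|\gamma(u)-\gamma'(u)|\}.
\]
Call a Borel function $\beta(t,x)$ \emph{admissible} if $\beta(t,0)=0$ and $\beta(t,\cdot)$ is $\bar h$-Lipschitz. For an input $\zeta=(\zeta_1,\dots,\zeta_5)\in\D^5$, let $\cS(\Psi,\beta,\zeta)$ denote the system
\begin{equation}\label{system}
\begin{aligned}
\sE&=\Psi(\zeta_1-\sA,\ \zeta_2+\sD),\qquad \sD=\zeta_3+G*\sE,\\
\sA(t)&=\zeta_4(t)+\int_0^t\beta\bigl(u,(\zeta_1-\sA-\sE-\zeta_5)(u)\bigr)\,du .
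\end{aligned}
\end{equation}

\begin{lemma}[Well-posedness]\label{lmFix}
Let $\Psi$ and $\beta$ be admissible, and let $\mathbb B$ be either $\D$ or the space of bounded Borel functions. Suppose that $\Psi(\alpha,\gamma)$ is bounded and Borel, and $G*\Psi(\alpha,\gamma)\in\mathbb B$, whenever $\alpha,\gamma\in\mathbb B$. Then \eqref{system} has a unique solution with $\sA,\sD\in\mathbb B$. The solution vanishes when $\zeta=0$ and is Lipschitz in $\zeta$, with a constant depending only on $G$, $\bar h$ and $T$.
\end{lemma}

If the front of the fluid queue at time $t$ arrived at time $l$, then the queue content is $q(t,l)\equiv\int_l^tF^c(t-u)\,d\Lambda(u)$. This is continuous, and strictly decreasing in $l$. Define the abandonment rate as a function of the content by
\[
\phi(t,q(t,l))\equiv\int_l^tf(t-u)\,d\Lambda(u),\qquad0\le l\le t,
\]
and extend $\phi(t,\cdot)$ as a constant on each side of $[0,q(t,0)]$. Since $f=hF^c$, the function $\phi$ is admissible and nondecreasing in its second argument.

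The \emph{fluid model} is the solution $(E,A,D)\in\D^3$ of $\cS(\Phi,\phi,(\Lambda,s-R,0,0,0))$. That is,
\begin{equation}\label{fluid}
E=\Phi(I,C),\qquad D=G*E,\qquad A(t)=\int_0^t\phi(u,Q(u))\,du,
\end{equation}
where $I\equiv\Lambda-A$, $C\equiv s-R+D$ and $Q\equiv I-E$. We put $B\equiv R+E-D$ and $X\equiv Q+B$, so that $I-C=X-s$. A \emph{switching point} is a time in no neighborhood of which $\operatorname{sign}(X-s)$ is constant.

\begin{lemma}[The front of the fluid queue]\label{lmFront}
There is a unique function $L$ with $0\le L(t)\le t$ and $Q(t)=q(t,L(t))$. It is nondecreasing and right-continuous. With $L^{-1}(u)\equiv\inf\{t\le T:L(t)\ge u\}$ and $\inf\emptyset=\infty$,
\begin{equation}\label{fluidAE}
A(t)=\int_0^tF\bigl((t\wedge L^{-1}(u))-u\bigr)\,d\Lambda(u),\qquad E(t)=\int_0^{L(t)}F^c\bigl(L^{-1}(u)-u\bigr)\,d\Lambda(u).
\end{equation}
\end{lemma}

The fluid waiting times are $w(t)\equiv t-L(t)$ and $v(u)\equiv L^{-1}(u)-u$. For smooth data, differentiating the second identity in \eqref{fluidAE} gives the differential equation for $w$ found in \cite{LW12a}.

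\section{Heavy-traffic limits under arbitrary loading}\label{secMain}

We first define the driving noise. In the plane of arrival times $u\in[0,T]$ and patience times $x>0$, let
\[
\mathcal A_t\equiv\{(u,x):u+x\le t\wedge L^{-1}(u)\},\qquad\mathcal Q_t\equiv\{(u,x):L(t)<u\le t<u+x\}.
\]
Let $A_n^\circ(t)$ and $Q_n^\circ(t)$ count the points $(\tau_i,\eta_i)$ in these sets. They are the abandonment count and the length of the \emph{frozen queue}, in which an arrival at time $u$ is offered service at time $L^{-1}(u)$. Their fluid functions are $A$ and $Q$.

For a set $S$ in this plane, let $F_u(S)\equiv\PP((u,\eta_1)\in S)$. Let $\mathcal K$ and $Z$ be centered Gaussian processes, with $\mathcal K$, $Z$ and $(\hat N,\hat R)$ independent, and
\begin{align}
\operatorname{Cov}(\mathcal K(S),\mathcal K(S'))&=\int_0^T\bigl[F_u(S\cap S')-F_u(S)F_u(S')\bigr]\,d\Lambda(u),\label{covK}\\
\operatorname{Cov}(Z(t),Z(t'))&=\int_{[0,t]}G(t-u)G^c(t'-u)\,dE(u),\qquad t\le t'.\label{covZ}
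\end{align}
Put
\[
\hat A^\circ(t)\equiv\int_{[0,T]}F_u(\mathcal A_t)\,d\hat N(u)+\mathcal K(\mathcal A_t),\qquad
\hat Q^\circ(t)\equiv\int_{[0,T]}F_u(\mathcal Q_t)\,d\hat N(u)+\mathcal K(\mathcal Q_t).
\]
The integrands have bounded variation, so these integrals are defined path by path. From now on,
\[
\zeta\equiv(\hat N,\ \hat s-\hat R,\ Z,\ \hat A^\circ,\ \hat Q^\circ),\qquad
\beta(t,x)\equiv\begin{cases}h(w(t))\,x,&x\ge0,\\ h(w(t)-)\,x,&x<0,\end{cases}
\]
with $h(0-)\equiv h(0)$. Finally, define the admissible maps
\begin{equation}\label{Phin}
\Phi_n(\alpha,\gamma)\equiv\sqrt n\bigl[\Phi(I+\alpha/\sqrt n,\ C+\gamma/\sqrt n)-E\bigr].
\end{equation}

The first theorem needs nothing beyond (A1)--(A3).

\begin{theorem}[FWLLN and uniform approximation]\label{thApprox}
The norms of $\hat E_n$, $\hat A_n$, $\hat D_n$, $\hat Q_n$, $\hat B_n$ and $\hat X_n$ are bounded in probability, and $\|W_n-w\|\Rightarrow0$. Moreover, if $(\sE_n,\sA_n,\sD_n)$ solves $\cS(\Phi_n,\beta,\zeta)$, then
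\[
\sup_\varphi\bigl|\EE\varphi(\hat N_n,\hat R_n,\hat E_n,\hat A_n,\hat D_n)-\EE\varphi(\hat N,\hat R,\sE_n,\sA_n,\sD_n)\bigr|\to0,
\]
where the supremum is over all $1$-Lipschitz functions $\varphi:\D^5\to[-1,1]$.
\end{theorem}

In the two FCLTs, the limits $\hat Q$, $\hat B$ and $\hat X$ are obtained from $(\hat N,\hat R,\hat E,\hat A,\hat D)$ by the relations \eqref{flow}. All convergence is joint, and joint with $(\hat N_n,\hat R_n,\hat Q_n^\circ)\Rightarrow(\hat N,\hat R,\hat Q^\circ)$. Let
\[
\psi_t(x)\equiv x\,\one\{X(t)>s(t)\}+x^+\one\{X(t)=s(t)\},\qquad\Psi_*(\alpha,\gamma)(t)\equiv\alpha(t)-\psi_t(\alpha(t)-\gamma(t)).
\]
Thus $\Psi_*$ equals $\alpha$, $\alpha\wedge\gamma$ or $\gamma$ according as $X<s$, $X=s$ or $X>s$.

\begin{theorem}[FCLT for every service-time distribution]\label{thG}
Assume one of the following conditions:
\begin{itemize}
\item[\rm(C1)] each $s_n$ is nondecreasing and $R_n(0)\le s_n(0)$;
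\item[\rm(C2)] $E'(t)>0$ for almost every $t\in[0,T]$.
\end{itemize}
Let $(\hat E,\hat A,\hat D)$ be the unique bounded Borel solution of $\cS(\Psi_*,\beta,\zeta)$.

{\rm(a)} We have $\hat A_n\Rightarrow\hat A$ in $\D$. There is a nonrandom Lebesgue null set $\mathcal N$, empty under {\rm(C1)}, such that
\begin{equation}\label{fdd}
(\hat X_n,\hat Q_n,\hat B_n,\hat E_n,\hat D_n)\Rightarrow(\hat X,\hat Q,\hat B,\hat E,\hat D)
\end{equation}
in finite-dimensional distributions on $[0,T]\setminus\mathcal N$, and in $L^p[0,T]$ for $1\le p<\infty$.

{\rm(b)} If $G$ has a density, or if $G$ is continuous and there are at most countably many switching points, then
\begin{equation}\label{unif}
(\hat X_n,\hat A_n,\hat D_n)\Rightarrow(\hat X,\hat A,\hat D)\quad\text{in }\D^3,
\end{equation}
and the limit has continuous paths.
\end{theorem}

\begin{remark}[Scope]
Condition (C1) includes a constant number of servers. Condition (C2) is an almost-everywhere form of the assumption in \cite{LW14} that the rates of arrival and of flow into service are bounded away from zero. Convergence in $\D$ cannot be asserted for all $G$: the $M/D/n$ example in \cite[Section 2.2]{PR10} satisfies (C1) and does not converge even in the $J_1$ topology.
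\end{remark}

When the staffing is not feasible, the flow into service can stop while customers wait. The limit then remembers the times at which the maximum in \eqref{fluid} was attained. We assume:
\begin{itemize}
\item[(C3)] $G$ has a density, $\Lambda$ and $C$ have finite one-sided derivatives at every point, and those of $\Lambda$ are positive.
\end{itemize}
At a jump of $C$, the left derivative is taken relative to the left limit.

Fix $t$. A \emph{side} $p$ is one of the symbols $u-$ for $0<u\le t$, $u+$ for $0\le u<t$, or $t$ itself. Let $x(p)$ be the corresponding limit or value of a function $x$. Put $\partial x(u\pm)\equiv\lim_{r\downarrow0}[x(u\pm r)-x(u\pm)]/r$ and $\partial x(t)\equiv0$. Call $p$ \emph{active} if $I(p)\wedge C(p)=E(t)$, and in that case let
\begin{equation}\label{mp}
m_p\equiv\begin{cases}
\alpha(p),&I(p)<C(p),\\
\gamma(p),&I(p)>C(p),\\
\sup_{r\ge0}\min\{\alpha(p)+r\,\partial\Lambda(p),\ \gamma(p)+r\,\partial C(p)\},&I(p)=C(p).
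\end{cases}
\end{equation}
Let $\Phi'(\alpha,\gamma)(t)$ be the supremum of $m_p$ over the active sides, with $0$ included in the supremum if $E(t)=0$.

\begin{theorem}[FCLT without feasibility]\label{thS}
Under {\rm(C3)}, the system $\cS(\Phi',\beta,\zeta)$ has a unique solution $(\hat E,\hat A,\hat D)$ with $\hat A$ and $\hat D$ continuous. The limit \eqref{unif} holds, and \eqref{fdd} holds in finite-dimensional distributions on all of $[0,T]$.
\end{theorem}

For example, suppose that an underloaded system with arrival rate $\lambda$ fills at time $u$, while its capacity falls with slope $C'(u)=-c<0$. If $\alpha$ and $\gamma$ are continuous at $u$, then $\Phi'(\alpha,\gamma)=(c\,\alpha(u)+\lambda\gamma(u))/(\lambda+c)$ from time $u$ until the capacity recovers.

\begin{remark}[Checking (C3)]
Suppose that $\Lambda$, $s$ and $R$ have finite one-sided derivatives, those of $\Lambda$ being positive. Then (C3) holds if $G$ has a density $g\in\D$, by dominated convergence in $D(t)=\int G(t-u)\,dE(u)$. This covers piecewise constant staffing.

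It also holds for an arbitrary density if, in addition, $\Lambda$, $s$ and $R$ are Lipschitz. Indeed, by \eqref{fluid}, $y(t)\equiv E(t)-E(t-x)$ satisfies $y\le Kx+G*y$ for a constant $K$. Hence $E$ is Lipschitz and $D$ is continuously differentiable.
\end{remark}

Neither of the last two theorems extends to all models with smooth data.

\begin{theorem}[Failure of the CLT]\label{thNo}
There is a sequence of models satisfying {\rm(A1)--(A3)}, starting empty, with homogeneous Poisson arrivals, deterministic service and a positive $C^\infty$ staffing function $s$, such that $\hat X_n(t)$ does not converge in distribution for any $t\in(5/2,3)$.
\end{theorem}

We next give the equation for $\hat X$ alone, and the limits for the waiting times.

\begin{corollary}[Volterra equation and covariances]\label{corVar}
In the setting of Theorem \ref{thG}, let $h$ be continuous. Then \eqref{intro} holds with $\hat Q(t)=\psi_t(\hat X(t)-\hat s(t))$ and
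\[
Y\equiv\hat R-Z+\xi-G*\xi,\qquad\xi(t)\equiv\hat N(t)-\hat A^\circ(t)+\int_0^th(w(u))\hat Q^\circ(u)\,du .
\]
Suppose also that $G$ has a density $g$, that $\hat s=0$, that $(\hat N,\hat R)$ is Gaussian, and that $\{t:X(t)=s(t)\}$ is Lebesgue null. Then $\hat X$ is a continuous Gaussian process, and
\[
\operatorname{Cov}(\hat X(t),\hat X(t'))=\iint\operatorname{Cov}(Y(u),Y(u'))\,\rho(t,du)\,\rho(t',du').
\]
Here $\rho(t,du)\equiv\delta_t(du)+\sum_{m\ge1}k_m(t,u)\,du$, and the $k_m$ are the iterates of the kernel
\[
k(t,u)\equiv\bigl[g(t-u)-G^c(t-u)h(w(u))\bigr]\one\{X(u)>s(u)\},\qquad0\le u\le t.
\]
\end{corollary}

\begin{corollary}[Waiting times]\label{corWait}
Suppose that $\Lambda$ has a continuous positive derivative $\lambda$, and let $\tilde q(t)\equiv\lambda(L(t))F^c(w(t))$.

{\rm(a)} For every $r>0$,
\[
\sup_{t:\,L(t)\ge r}\bigl|\tilde q(t)\hat W_n(t)-\hat Q_n(t)+\hat Q_n^\circ(t)\bigr|\Rightarrow0 .
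\]
Thus $\hat W_n$ converges to $\hat W\equiv(\hat Q-\hat Q^\circ)/\tilde q$ at the times with $L(t)>0$ for which Theorem \ref{thG} or \ref{thS} gives convergence of $\hat Q_n$.

{\rm(b)} Suppose that Theorem \ref{thG}(b) or Theorem \ref{thS} applies. Let $J$ be an open interval on which $Q>0$, $\hat s$ is continuous and $E$ has a continuous positive derivative. Then $\hat W_n\Rightarrow\hat W$ locally uniformly on $J$, and
\[
\hat V_n(u)\Rightarrow\frac{\hat W(u+v(u))}{1-w'(u+v(u))}\quad\text{locally uniformly in }u\in L(J).
\]
\end{corollary}

\begin{remark}[Patience times]
Suppose that the fluid model for the hazard rate $h(\cdot\wedge x_0)$ has $\|w\|<x_0$. By Theorem \ref{thApprox}, with probability tending to $1$ no customer waits as long as $x_0$. Hence the results do not depend on $F$ beyond $x_0$, and patience distributions with bounded support are covered in this case. We do not treat atoms of $F$, or unbounded hazard rates, within the range of the waiting times.
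\end{remark}

\section{Proof of Theorem \ref{thApprox}}\label{secApprox}

We first prove the two deterministic lemmas. We then find the limits of the frozen queue and of the service noise, and finally compare the real queue with the frozen one.

We use the following criterion \cite[Theorems 1.5.4 and 1.5.6]{VW96}. Processes $Y_n$ with paths in $\D$ and convergent finite-dimensional distributions converge in $\D$ to a tight limit if, for each $\ep>0$, there is a partition $0=t_0<\dots<t_m=T$ with
\begin{equation}\label{tight}
\limsup_n\PP\Bigl(\max_k\sup_{t_k\le t<t_{k+1}}|Y_n(t)-Y_n(t_k)|>\ep\Bigr)<\ep .
\end{equation}
The limit is then uniformly approximable, in probability, by step functions with nonrandom jump times. Its jumps therefore lie in a nonrandom countable set, and it has none at the times where it is continuous in probability. For any finite measure, a partition can be chosen so that all the open cells $(t_k,t_{k+1})$ have arbitrarily small mass.

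\subsection{Proofs of Lemmas \ref{lmFix} and \ref{lmFront}}

Since $G(0)=0$, we can fix $\kappa>0$ with
\begin{equation}\label{kappa}
\int e^{-\kappa x}\,dG(x)\le1/4\qquad\text{and}\qquad\bar h/\kappa\le1/4 .
\end{equation}
Use the norm $\sup_te^{-\kappa t}|x(t)|$, and the maximum of these norms for pairs. Then $\Psi$ is $1$-Lipschitz, convolution with $G$ has norm at most $1/4$, and integration has norm at most $1/\kappa$. Substitute the first equation of \eqref{system} into the other two. Their right-hand sides form a $\frac12$-contraction of $(\sA,\sD)\in\mathbb B^2$, which is Lipschitz in $\zeta$ and vanishes when $(\zeta,\sA,\sD)=0$. This proves Lemma \ref{lmFix}.

For Lemma \ref{lmFront}, we first show that $Q\ge0$. Suppose that $I(t)<E(t)$. The function $I$ is continuous, $I(0)=0$, and $E(t)\le\max_{[0,t]}I$. So there is a last time $t'<t$ with $I(t')=E(t)$. For $u\in(t',t]$ we have $\max_{[u,t]}I<E(t)$, whence $E(u)=E(t)>I(u)$ and $\phi(u,Q(u))=0$. Thus $I$ increases on $[t',t]$, a contradiction.

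By Fubini's theorem, $q(t,l)=\Lambda(t)-\Lambda(l)-\int_l^t\phi(u,q(u,l))\,du$. Hence $y(t)\equiv Q(t)-q(t,l)$ satisfies
\[
dy(t)=-\bigl[\phi(t,Q(t))-\phi(t,q(t,l))\bigr]\,dt-dE(t),\qquad t>l .
\]
So $y$ has no upward jumps and is nonincreasing while positive. Once nonpositive, it stays nonpositive. Taking $l=0$, and noting that $Q(0)=0$, gives $Q(t)\le q(t,0)$. Thus $L$ exists, is unique, and is right-continuous. Taking $l=L(t_0)$ gives $L(t)\ge L(t_0)$ for $t\ge t_0$.

Finally, $L(t)<u$ if and only if $t<L^{-1}(u)$. Applying Fubini's theorem to $A(t)=\int_0^t\int_{L(x)}^xf(x-u)\,d\Lambda(u)\,dx$ gives the first identity in \eqref{fluidAE}. The second follows from $E=\Lambda-A-Q$.\qed

\subsection{The frozen queue}

\begin{lemma}\label{lmFrozen}
$(\hat N_n,\hat R_n,\hat A_n^\circ,\hat Q_n^\circ)\Rightarrow(\hat N,\hat R,\hat A^\circ,\hat Q^\circ)$ in $\D^4$. The process $\hat A^\circ$ is continuous, and $\hat Q^\circ$ is continuous wherever $E$ is.
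\end{lemma}

\begin{proof}
Let $E_n^\circ\equiv N_n-A_n^\circ-Q_n^\circ$. This counts the customers with $L^{-1}(\tau_i)\le t$ and $\tau_i+\eta_i>L^{-1}(\tau_i)$. Given $(N_n,R_n)$, each of $A_n^\circ$ and $E_n^\circ$ has the form $\sum_i\one\{T_i\le t\}$, with independent times $T_i\in[0,\infty]$. The conditional means are the integrals \eqref{fluidAE}, with $N_n$ in place of $\Lambda$ and the origin included.

Since $F$ is Lipschitz and $L^{-1}$ is monotone, the integrands have variation in $u$ bounded uniformly in $t$. Integration by parts shows that the conditional means are bounded linear maps of $N_n$ for the uniform norm. After centering and scaling, they converge to the same maps applied to $\hat N$. These limits have the asserted continuity, as one sees by approximating $\hat N$ uniformly on $[0,T]$ by smooth functions and noting that $L$ is continuous wherever $E$ is.

It remains to treat $Y_n(t)\equiv n^{-1/2}\sum_i(\one\{T_i\le t\}-\PP(T_i\le t\mid N_n))$. Conditionally on $(N_n,R_n)$, the summands are bounded and independent over $i$. The conditional covariances of the centered counts in the sets $\mathcal A_t$ and $\mathcal Q_t$ converge in probability to \eqref{covK}. The Lindeberg theorem gives convergence of the finite-dimensional distributions, with a limit independent of $(\hat N,\hat R)$.

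For \eqref{tight}, fix a cell, and let $n\pi_{n,k}$ be the conditional mean number of the $T_i$ in $(t_k,t_{k+1})$. Symmetrize with independent random signs and condition on the $T_i$. When the $T_i$ are put in increasing order, the symmetrized process runs along a simple random walk. Doob's $L^4$ inequality therefore gives
\[
\EE\Bigl[\sup_{t_k\le t<t_{k+1}}|Y_n(t)-Y_n(t_k)|^4\Bigm|N_n,R_n\Bigr]\le c\,(\pi_{n,k}^2+\pi_{n,k}/n)
\]
for an absolute constant $c$. Now $\pi_{n,k}$ converges in probability to the mass of the open cell under $dA$, or $dE$. Summing over a partition with small masses proves \eqref{tight}. The increments of the two limits have variances at most the increments of $A$ and $E$, which gives the remaining continuity statements.
\end{proof}

\subsection{The service times}

Since $\sum_jG(t-b_j)=G*E_n(t)$, we have
\begin{equation}\label{Deq}
\hat D_n=Z_n+G*\hat E_n,\qquad Z_n(t)\equiv n^{-1/2}\sum_j\bigl[\one\{b_j+\sigma_j\le t\}-G(t-b_j)\bigr],
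\end{equation}
where $b_j\equiv\infty$ if $j>E_n(T)$. Without abandonment or changing staffing, the next limit is due to \cite{R09,PR10}. We give a proof for the present model, using the decomposition of \cite{KP97}.

\begin{lemma}\label{lmZ}
$\|Z_n\|$ is bounded in probability. If $\|\bar E_n-E\|\Rightarrow0$, then $Z_n\Rightarrow Z$ in $\D$, jointly with the limit in Lemma \ref{lmFrozen} and independently of it. If $G$ is continuous, then so is $Z$.
\end{lemma}

\begin{proof}
Let $z\equiv\Lambda(T)+1$. Since $\PP(E_n(T)\le nz)\to1$, we may restrict all sums to $j\le nz$.

Let $H\equiv-\log G^c$, with values in $[0,\infty]$, and $H^{-1}(y)\equiv\inf\{x:H(x)\ge y\}$. Realize $\sigma_j$ as $H^{-1}(\theta_j)$, where the $\theta_j$ are i.i.d.\ exponential with mean $1$. Let $\mathcal F_j$ be generated by $N_n$, $R_n$, all the patience times and $\theta_1,\dots,\theta_j$. Then $b_j$ is $\mathcal F_{j-1}$-measurable.

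The process $m_j(r)\equiv\one\{\theta_j\le r\}-\theta_j\wedge r$ is a martingale in $r$, and
\[
\one\{\theta_j\le r\}-(1-e^{-r})=m_j(r)+\int_0^r(\one\{\theta_j>y\}-e^{-y})\,dy .
\]
Taking $r=H(t-b_j)$ gives $Z_n=Z_n'+Z_n''$, where
\[
Z_n'(t)\equiv n^{-1/2}\sum_jm_j(H(t-b_j)),\qquad Z_n''(t)\equiv\int_0^\infty K_n\bigl(\bar E_n(t-H^{-1}(y)),y\bigr)\,dy,
\]
and $K_n(x,y)\equiv n^{-1/2}\sum_{j\le n(x\wedge z)}(\one\{\theta_j>y\}-e^{-y})$.

\emph{Boundedness.} The process $Z_n'$ is a martingale in $t$. To see this, fix $j$ and condition on all the primitives except $\theta_j$. This fixes $b_j$. The path of $Z_n'$ on $[0,t]$ then depends on $\theta_j$ only through the path of $m_j$ on $[0,H(t-b_j)]$, because that path reveals whether and when the $j$th service ends by time $t$. So later increments of the $j$th summand have mean zero given the past of $Z_n'$.

For fixed $t<t'$, the increments $d_j\equiv m_j(H(t'-b_j))-m_j(H(t-b_j))$ are also martingale differences in $j$. Their fourth moments are bounded by an absolute constant, and
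\begin{equation}\label{condvar}
\EE[d_j^2\mid\mathcal F_{j-1}]=G(t'-b_j)-G(t-b_j).
\end{equation}
Doob's inequality now gives $\EE\|Z_n'\|^2\le4z$. It also gives $\EE K_n^*(y)^2\le4ze^{-y}$ for $K_n^*(y)\equiv\sup_x|K_n(x,y)|$, so that $\EE\|Z_n''\|\le4\sqrt z$.

\emph{Tightness.} Assume now that $\|\bar E_n-E\|\Rightarrow0$. Define a finite measure $\nu$ on $[0,T]$ by
\[
\nu([0,t])\equiv\int_0^\infty E(t-H^{-1}(y))\,e^{-y/2}\,dy .
\]
It dominates $dD$, which is given by the same formula with weight $e^{-y}$. Take a partition whose open cells have $\nu$-mass at most $\ep'$.

Apply Doob's $L^4$ inequality in $t$, and then Rosenthal's inequality in $j$ \cite[Theorem 2.12]{HH80}:
\[
\EE\Bigl(\sum_jd_j\Bigr)^4\le c\,\EE\Bigl(\sum_j\EE[d_j^2\mid\mathcal F_{j-1}]\Bigr)^2+c\sum_j\EE d_j^4 .
\]
With \eqref{condvar}, this yields
\[
\limsup_n\EE\sup_{t_k\le t<t_{k+1}}|Z_n'(t)-Z_n'(t_k)|^4\le c'\,\nu((t_k,t_{k+1}))^2 .
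\]
The sum over $k$ is at most $c'\ep'\nu([0,T])$.

For $Z_n''$, fix $r>0$ and $t\in[t_k,t_{k+1})$. The set of $y$ with $E(t-H^{-1}(y))-E(t_k-H^{-1}(y))>r$ has mass at most $\ep'/r$ under $e^{-y/2}dy$. On the event $\|\bar E_n-E\|\le r/2$, the Cauchy--Schwarz inequality therefore gives
\[
|Z_n''(t)-Z_n''(t_k)|\le\int_0^\infty\sup_{|x-x'|\le2r}|K_n(x,y)-K_n(x',y)|\,dy+2\Bigl(\frac{\ep'}r\int_0^\infty K_n^*(y)^2e^{y/2}\,dy\Bigr)^{1/2}.
\]
The right side depends on neither $t$ nor $k$. The mean of its first term tends to $0$ as $n\to\infty$ and then $r\downarrow0$, by Donsker's theorem and the bound on $K_n^*$. The last integral has mean at most $8z$. Choosing first $r$ and then $\ep'$ proves \eqref{tight}.

\emph{Finite-dimensional distributions.} The summands in \eqref{Deq} are bounded martingale differences for $\{\mathcal F_j\}$. For $t\le t'$, their conditional covariances sum, after scaling, to $\int G(t-u)G^c(t'-u)\,d\bar E_n(u)$ with probability tending to $1$. The integrand has bounded variation, so this converges in probability to \eqref{covZ}. The martingale central limit theorem \cite[Corollary 3.1]{HH80} gives the Gaussian limit.

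The same argument applies after conditioning on any events in $\mathcal F_0$ whose probabilities stay away from zero. This gives the asymptotic independence. Finally, $\operatorname{Var}(Z(t')-Z(t))\le D(t')-D(t)$, and $D$ is continuous if $G$ is.
\end{proof}

\subsection{Comparing the real and frozen queues}\label{secCompare}

Call customer $i$ \emph{live} at time $t$ if $\tau_i\le t<\tau_i+\eta_i$. The frozen queue consists of the live customers with index greater than $N_n(L(t))$. The real queue consists of the live customers with index greater than that of the last customer to have entered service. \emph{Hence one of the two queues contains the other.} Let $\chi_i(t)$ and $\chi_i^\circ(t)$ indicate that $i$ is in the real and the frozen queue, and put $\Delta_n\equiv Q_n-Q_n^\circ$. Then
\begin{equation}\label{nested}
\sum_i|\chi_i(t)-\chi_i^\circ(t)|=|\Delta_n(t)| .
\end{equation}

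Let $J_i(t)\equiv\one\{\tau_i+\eta_i\le t\}$. Use the filtration that contains $N_n$, $R_n$ and all the service times at time $0$, and that is otherwise generated by the $J_i$. The indicators $\chi_i$ and $\chi_i^\circ$ are adapted. The $J_i$ almost surely have no common jumps in $[0,T]$, and $J_i$ has intensity $h(t-\tau_i)$ while $i$ is live. Moreover,
\[
A_n(t)-A_n^\circ(t)=\sum_i\int_{(0,t]}(\chi_i-\chi_i^\circ)(u-)\,dJ_i(u).
\]
Compensating, and using \eqref{nested}, we obtain
\begin{equation}\label{Aeq}
A_n(t)-A_n^\circ(t)=\int_0^th_n(u)\Delta_n(u)\,du+M_n(t),\qquad\langle M_n\rangle_T\le\bar hT\|\Delta_n\| .
\end{equation}
Here $M_n$ is a locally square-integrable martingale. The factor $h_n(u)\in[0,\bar h]$ is the average of $h(u-\tau_i)$ over the customers who are in exactly one of the two queues, and is $0$ if there are none. We bound $M_n$ by Lenglart's inequality, $\PP(\|M_n\|>a)\le b/a^2+\PP(\langle M_n\rangle_T>b)$.

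Since $\|\Delta_n\|\le N_n(T)$, we first get $\|M_n\|=O_P(\sqrt n)$. Note that
\[
\Delta_n/\sqrt n=\hat N_n-\hat A_n-\hat E_n-\hat Q_n^\circ .
\]
By \eqref{maxmin}, \eqref{Deq} and \eqref{Aeq}, the triple $(\hat E_n,\hat A_n,\hat D_n)$ solves \eqref{system} with the map $\Phi_n$, the admissible function $(u,x)\mapsto h_n(u)x$, and the input
\[
(\hat N_n,\ \hat s_n-\hat R_n,\ Z_n,\ \hat A_n^\circ+M_n/\sqrt n,\ \hat Q_n^\circ).
\]
This input is bounded in probability. By Lemma \ref{lmFix}, so is the solution, which proves the first assertion of Theorem \ref{thApprox}. In particular, the second part of Lemma \ref{lmZ} applies. Also $\|\Delta_n\|=O_P(\sqrt n)$, so \eqref{Aeq} now gives $\|M_n\|=O_P(n^{1/4})$.

Next we identify $h_n$. Recall that $\Lambda$ is strictly increasing and $F^c(T)>0$. By the law of large numbers, for each $r>0$ there is $c_r>0$ such that, with probability tending to $1$, every subinterval of $[0,T]$ of length $r$ contains the arrival epochs of at least $c_rn$ customers with $\eta_i>T$. These customers stay live up to time $T$.

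Any live customer who arrived strictly between $L(t)$ and $t-W_n(t)$ is in exactly one of the two queues. Conversely, any customer in exactly one queue arrived in the closed interval with these endpoints. Since $\|\Delta_n\|=o_P(n)$, it follows that $r_n\equiv\|W_n-w\|\Rightarrow0$.

The customers averaged in $h_n(u)$ thus have ages in $[w(u),w(u)+r_n]$ when $\Delta_n(u)>0$, and in $[w(u)-r_n,w(u))$ when $\Delta_n(u)<0$. Therefore
\[
|h_n(u)\Delta_n(u)-\beta(u,\Delta_n(u))|\le\|\Delta_n\|\,\varpi(u,r_n),
\]
where $\varpi(u,r)$ is the larger of the oscillations of $h$ on $[w(u),w(u)+r]\cap[0,T]$ and on $[w(u)-r,w(u))\cap[0,T]$. Since $h\in\D$, bounded convergence gives $\int_0^T\varpi(u,r)\,du\to0$ as $r\downarrow0$.

We conclude that there are processes $\ep_n$ with $\|\ep_n\|\Rightarrow0$ such that
\begin{equation}\label{key}
\begin{gathered}
(\hat E_n,\hat A_n,\hat D_n)\text{ solves }\cS(\Phi_n,\beta,\zeta_n),\\
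\zeta_n\equiv(\hat N_n,\ \hat s_n-\hat R_n,\ Z_n,\ \hat A_n^\circ+\ep_n,\ \hat Q_n^\circ)\Rightarrow\zeta .
\end{gathered}
\end{equation}
The solution maps of the systems $\cS(\Phi_n,\beta,\cdot)$ have a common Lipschitz constant. Weak convergence to a tight limit is uniform over uniformly bounded, uniformly Lipschitz test functions \cite[Section 1.12]{VW96}. This completes the proof of Theorem \ref{thApprox}.\qed

\section{Proofs of Theorems \ref{thG} and \ref{thS}}\label{secFCLT}

\subsection{Reduction to deterministic inputs}

We use the extended continuous mapping theorem \cite[Theorem 1.11.1]{VW96}. It gives $\Gamma_n(\zeta_n)\Rightarrow\Gamma(\zeta)$, provided that $\Gamma_n(x_n)\to\Gamma(x)$ whenever $x_n\to x$ and $x$ belongs to a separable set carrying the law of $\zeta$.

By \eqref{key}, we may therefore treat $\zeta_n\to\zeta$ as a uniformly convergent deterministic sequence. The components $\zeta_1$ and $\zeta_4$ are continuous, $\zeta_3$ is continuous if $G$ is, and all discontinuities of $\zeta$ lie in a fixed countable set. We keep the notation $(\hat E_n,\hat A_n,\hat D_n)$ for the solutions, and put
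\[
\alpha_n\equiv\zeta_{n,1}-\hat A_n,\qquad\gamma_n\equiv\zeta_{n,2}+\hat D_n .
\]
By Lemma \ref{lmFix}, all these functions are bounded by one constant $K_0$.

The functions $\hat A_n-\zeta_{n,4}$ have a common Lipschitz constant. If $G$ has a density $g$, then the functions $\hat D_n-\zeta_{n,3}=G*\hat E_n$ are equicontinuous, since an increment over a time $r$ is at most $K_0\int_{\mathbb R}|g(x+r)-g(x)|\,dx$. We refer to these two facts as \emph{equicontinuity}.

\subsection{Proof of Theorem \ref{thG}}

The map $\Psi_*$ is admissible, so the limit system has a unique bounded Borel solution. Let
\[
\mu_n\equiv\min\{\alpha_n+\sqrt n(I-E),\ \gamma_n+\sqrt n(C-E)\}.
\]

Under (C1), $B_n\le s_n$ at all times. Thus $E_n=I_n\wedge C_n$ and, by Theorem \ref{thApprox}, $E=I\wedge C$. So in this case we may replace $\Phi_n$ in \eqref{key} by the admissible map that defines $\mu_n$, and then $\hat E_n=\mu_n$.

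Under (C2), $E$ is strictly increasing. Hence $E=I\wedge C$ on $[0,T)$, since a strict inequality at $t$ would make $E$ constant just to the right of $t$. In general $\mu_n\le K_0$, and \eqref{Phin} reads
\[
\hat E_n(u)=\max\Bigl\{-\sqrt nE(u),\ \sup_{u'\le u}\bigl[\mu_n(u')-\sqrt n(E(u)-E(u'))\bigr]\Bigr\}.
\]
At every $u$ with $E(u)=I(u)\wedge C(u)>K_0/\sqrt n$, we have $\mu_n(u)\ge-K_0$, and so
\begin{equation}\label{sandwich}
\mu_n(u)\le\hat E_n(u)\le\sup\{\mu_n(u'):u'\le u,\ E(u)-E(u')\le2K_0/\sqrt n\}.
\end{equation}

We measure the error at time $t$ over a small window, in the manner of the half-relaxed limits of \cite{BP87}. The \emph{gap} between a sequence $x_n$ and a function $x$ at $t$ is defined in one of three ways, each with a nonrandom Borel null set $\mathcal B$ of excluded times.

\begin{enumerate}
\item[(i)] Under (C1), the gap is $\limsup_n|x_n(t)-x(t)|$, and $\mathcal B=\emptyset$.
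\item[(ii)] Under (C2), the gap is $\lim_{K\to\infty}\limsup_n\sup_{|u-t|\le K/\sqrt n}|x_n(u)-x(t)|$. The set $\mathcal B$ consists of $0$, $T$, the possible discontinuities of $\zeta$, the points where $I$, $C$ or $E$ is not differentiable or $E'=0$, and the points where $I=C$ but $I'\ne C'$. The last points are isolated in $\{I=C\}$, hence countable. Since $I$, $C$ and $E$ have bounded variation, $\mathcal B$ is null.
\item[(iii)] When $G$ is continuous and the switching points are countable, we also use the gap $\lim_{r\downarrow0}\limsup_n\sup_{|u-t|\le r}|x_n(u)-x(t)|$. The countable set $\mathcal B$ consists of $0$, $T$, the switching points and the possible discontinuities of $s$, $E$ and $\zeta$.
\end{enumerate}

Let $\delta$ be the gap between $\hat E_n$ and $\hat E$, and let $\delta_A(t)\equiv\limsup_n|\hat A_n(t)-\hat A(t)|$. Both are bounded Borel functions. By equicontinuity, $\delta_A$ is also the gap of $\hat A_n$ at $t\notin\mathcal B$. Fatou's lemma shows that the gap between $G*\hat E_n$ and $G*\hat E$ is at most $G*\delta$, and that
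\begin{equation}\label{gapA}
\delta_A(t)\le\bar h\int_0^t(\delta_A(u)+\delta(u))\,du .
\end{equation}

Fix $t\notin\mathcal B$. We claim that, uniformly for $u$ in a window about $t$ of the relevant kind,
\begin{equation}\label{local}
\mu_n(u)=\alpha_n(u)-\psi_t(\alpha_n(u)-\gamma_n(u))+o(1).
\end{equation}
If $I(t)\ne C(t)$, then one term in $\mu_n$ tends to $+\infty$, and the other is $\alpha_n$ or $\gamma_n$. If $I(t)=C(t)$, then $\sqrt n(I-E)$ and $\sqrt n(C-E)$ tend to $0$ in the window. This is immediate in cases (i) and (iii), and follows from $I'(t)=C'(t)$ in case (ii).

Under (C2), the times $u'$ in \eqref{sandwich} also lie in a window of the same kind. This follows from $E'(t)>0$ in case (ii), and from strict monotonicity of $E$ in case (iii). The right side of \eqref{local} is $1$-Lipschitz in $(\alpha_n,\gamma_n)$ for the maximum norm. So $\delta(t)$ is at most the larger of the gaps of $\alpha_n$ and $\gamma_n$, and hence
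\begin{equation}\label{gapE}
\delta(t)\le\delta_A(t)+G*\delta(t),\qquad t\notin\mathcal B .
\end{equation}

Let $a$ and $d$ be the integrals of $e^{-\kappa t}\delta_A(t)$ and $e^{-\kappa t}\delta(t)$ over $[0,T]$. By \eqref{kappa}, \eqref{gapA} and \eqref{gapE}, $a\le(a+d)/4$ and $d\le a+d/4$. Therefore $a=d=0$. By \eqref{gapA}, $\delta_A$ vanishes everywhere, and equicontinuity gives $\|\hat A_n-\hat A\|\to0$.

Now $\delta\le\|\delta\|\one_{\mathcal B}+G*\delta$ on all of $[0,T]$. Iterating gives
\begin{equation}\label{renewal}
\delta\le\|\delta\|\sum_{k\ge0}G^{*k}*\one_{\mathcal B},\qquad G*\delta\le\|\delta\|\sum_{k\ge1}G^{*k}*\one_{\mathcal B}.
\end{equation}
In cases (i) and (ii), let $\mathcal N$ be the set on which the first sum is positive. It is nonrandom, it is null by Fubini's theorem, and it is empty in case (i). Off $\mathcal N$, both $\hat E_n(t)$ and $\hat D_n(t)$ converge. With \eqref{flow} and bounded convergence, this proves part (a).

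If $G$ has a density, then $G*\hat E_n\to G*\hat E$ pointwise by bounded convergence, and hence uniformly by equicontinuity. In case (iii), the second sum in \eqref{renewal} is identically zero, because $G$ is continuous and $\mathcal B$ is countable. Thus $\hat D_n(t_n)\to\hat D(t)$ whenever $t_n\to t$. This implies that the convergence is uniform and $\hat D$ is continuous. Since $\hat X_n=\hat R_n+\hat N_n-\hat A_n-\hat D_n$, part (b) follows.\qed

\subsection{Proof of Theorem \ref{thS}}

\begin{lemma}[Derivative of the flow into service]\label{lmDer}
Under {\rm(C3)}, $\Phi_n(\alpha,\gamma)(t)\to\Phi'(\alpha,\gamma)(t)$ for all $\alpha,\gamma\in\D$ and all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Fix $t$ and put $\ell\equiv E(t)$, so that $I\wedge C\le\ell$ on $[0,t]$. Then $\Phi_n(\alpha,\gamma)(t)$ is the larger of $-\sqrt n\,\ell$ and $\sup_{u\le t}y_n(u)$, where
\[
y_n(u)\equiv\min\{\alpha(u)+\sqrt n(I(u)-\ell),\ \gamma(u)+\sqrt n(C(u)-\ell)\}.
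\]
It is bounded in $n$, because $\Phi_n$ is admissible. Hence the term $-\sqrt n\,\ell$ matters for large $n$ only if $\ell=0$, and this case is included in the definition of $\Phi'$.

Suppose that $p=u\pm$ is active and $I(p)=C(p)$. Then $E(p)=\ell$, so $Q(p)=0$. Since $0\le\phi(\cdot,Q)\le\bar hQ$, we get $\partial A(p)=0$. Thus $\partial I(p)=\partial\Lambda(p)\ne0$.

\emph{Lower bound.} Let $p$ be active. If $I(p)\ne C(p)$ or $p=t$, then $\sup y_n\ge y_n(p)\to m_p$. Otherwise, for each $r>0$,
\begin{equation}\label{blowup}
y_n(u\pm r/\sqrt n)\to\min\{\alpha(p)+r\,\partial\Lambda(p),\ \gamma(p)+r\,\partial C(p)\}.
\end{equation}
Taking suprema over $r$ and $p$ gives $\liminf_n\Phi_n(\alpha,\gamma)(t)\ge\Phi'(\alpha,\gamma)(t)$.

\emph{Upper bound.} Take any subsequence along which $\sup y_n$ is bounded below, and choose $u_n$ with $y_n(u_n)\ge\sup y_n-1/n$. Pass to a further subsequence such that $u_n=t$ for all $n$, or $u_n\to u$ with $u_n<u$, or $u_n\to u<t$ with $u_n\ge u$. This defines a side $p$. It is active, because $y_n(u_n)$ is bounded below. We show that $y_n(u_n)$ has a further subsequence with upper limit at most $m_p$. For $p=t$ this is clear.

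If $I(p)>C(p)$, then eventually $I(u_n)>\ell$, which forces $C(u_n)\le\ell$. So $y_n(u_n)\le\gamma(u_n)\to m_p$. The case $I(p)<C(p)$ is symmetric.

Let $I(p)=C(p)$, and assume, as we may, that $\sqrt n|u_n-u|\to r\in[0,\infty]$. If $r<\infty$, then $y_n(u_n)$ has the limit in \eqref{blowup}, which is at most $m_p$. If $r=\infty$, then neither $\partial I(p)$ nor $\partial C(p)$ is negative, since otherwise $y_n(u_n)\to-\infty$. Hence $\partial I(p)>0$. As $I\wedge C\le\ell$, this forces $\partial C(p)=0$, and $C(u_n)\le\ell$ eventually. In this case $m_p=\gamma(p)$, and $y_n(u_n)\le\gamma(u_n)\to m_p$.
\end{proof}

As a pointwise limit of the $\Phi_n$, the map $\Phi'$ is admissible and takes bounded Borel values. Convolution with a density makes such functions continuous. Thus Lemma \ref{lmFix} applies with $\mathbb B=\D$, and the solution has $\hat A$ and $\hat D$ continuous.

By equicontinuity, every subsequence of $(\hat A_n,\hat D_n)$ has a further subsequence that converges uniformly. Along it, $(\alpha_n,\gamma_n)$ converges uniformly to some $(\alpha,\gamma)$. By admissibility and Lemma \ref{lmDer},
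\[
\hat E_n(t)=\Phi_n(\alpha_n,\gamma_n)(t)\to\Phi'(\alpha,\gamma)(t)\qquad\text{for every }t .
\]
By bounded convergence, the limit solves $\cS(\Phi',\beta,\zeta)$. Uniqueness gives convergence of the whole sequence, and \eqref{flow} completes the proof.\qed

\section{Proofs of Corollaries \ref{corVar} and \ref{corWait}}\label{secCor}

\subsection{The Volterra equation}

In the limit system, $\alpha=\hat N-\hat A$ and $\gamma=\hat s-\hat R+\hat D$. So $\alpha-\gamma=\hat X-\hat s$, and $\hat Q(t)=\alpha(t)-\hat E(t)=\psi_t(\hat X(t)-\hat s(t))$.

Put $P(t)\equiv\int_0^th(w(u))\hat Q(u)\,du$. The equation for $\hat A$ says that $\alpha=\xi-P$. Hence
\[
\hat X=\hat R+\alpha-Z-G*(\alpha-\hat Q)=Y+G*\hat Q-(P-G*P),
\]
which is \eqref{intro} by Fubini's theorem.

Under the further hypotheses, \eqref{intro} becomes $\hat X(t)=Y(t)+\int_0^tk(t,u)\hat X(u)\,du$. We have $|k(t,u)|\le g(t-u)+\bar h$, so \eqref{kappa} shows that the Neumann series converges. Thus $\hat X(t)=\int Y(u)\,\rho(t,du)$ is a bounded linear functional of the Gaussian process $Y$, and the covariance formula follows.\qed

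\subsection{The waiting times}

(a) Put $L_n(t)\equiv t-W_n(t)$. For fixed $x\in[0,T]$, let $N_n^x(u)$ count the arrivals in $[0,u]$ with $\eta_i>x$. By (A3), Donsker's theorem and a random time change, $\sqrt n(N_n^x/n-F^c(x)\Lambda)$ converges to a process that is continuous on $[0,T]$. Also $\|L_n-L\|\Rightarrow0$. So, uniformly over $t$ with $L(t)\ge r$, the number of these customers who arrive between $L_n(t)$ and $L(t)$ is
\begin{equation}\label{count}
\sqrt n\bigl[F^c(x)\lambda(L(t))+o_P(1)\bigr]\,|\hat W_n(t)|+o_P(\sqrt n),
\end{equation}
whether or not the endpoints are included.

By Section \ref{secCompare}, $|\Delta_n(t)|$ counts the live customers who arrive between these two times, up to those at the endpoints. Its sign agrees with that of $W_n(t)-w(t)$ whenever both are nonzero. Taking $x=T$ in \eqref{count} shows that $\hat W_n$ is uniformly bounded in probability on the set considered. The ages of the customers counted are within $r_n$ of $w(t)$. Therefore $|\Delta_n(t)|$ lies between two counts \eqref{count}, with values of $x$ near $w(t)$ taken from a fixed finite grid. Letting the mesh tend to $0$ proves (a).

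(b) On $J$ we have $E=C<I$, so $\mu_n=\gamma_n$ for large $n$ on compact subsets. There $\gamma_n$ converges uniformly to a continuous limit, and by \eqref{sandwich} so does $\hat E_n$. Hence $\hat Q_n$ converges locally uniformly on $J$, and by (a) so does $\hat W_n$. The limit $\hat W$ is continuous on $J$ by Lemma \ref{lmFrozen}. By \eqref{fluidAE}, $L$ has the continuous positive derivative $L'=1-w'=E'/\tilde q$ on $J$.

The convergence of $\hat E_n$ to a continuous limit, together with $E'>0$, shows that the gaps between entries into service are $o_P(n^{-1/2})$, locally uniformly on $J$. If $L_n(t)<u$, then $u+V_n(u)\ge t$. If $L_n(t)>u$, then $u+V_n(u)$ is at most the first entry time after $t$. Apply these bounds at the times
\[
t_\pm\equiv L^{-1}(u)+n^{-1/2}\Bigl[\frac{\hat W_n(L^{-1}(u))}{L'(L^{-1}(u))}\pm\ep\Bigr].
\]
Since $L_n=L-\hat W_n/\sqrt n$, we have $L_n(t_-)<u<L_n(t_+)$ for all $u$ in a given compact subset of $L(J)$, with probability tending to $1$. As $\ep>0$ is arbitrary, the limit for $\hat V_n$ follows.\qed

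\section{An $M/D/s_t$ example with no limit}\label{secEx}

We now prove Theorem \ref{thNo}. The staffing is chosen to touch the offered load at time $1/2$, and to make the capacity peak exactly one service time later. Deterministic service carries the local behavior at the first time to the second, without any averaging.

Let $T=3$, $h=0$ and $R_n=0$. Let $N_n$ be a Poisson process of rate $n$, and let every service time equal $1$. Put
\[
\omega(x)\equiv e^{-1/x^2},\qquad c(x)\equiv\tfrac12+\tfrac14\sin\log|x|\qquad(x\ne0),
\]
and let $\omega$ and $c\,\omega$ vanish at $0$. Both are then $C^\infty$. Choose a positive $C^\infty$ function $s$ on $[0,3]$ with
\[
s(t)=t+\omega(t-\tfrac12)\ \text{ on }[0,1],\qquad s(t)=\tfrac94-t-(c\,\omega)(t-\tfrac32)\ \text{ on }[\tfrac54,2].
\]
On $[0,1]$ the function $s$ is increasing, since $|\omega'|\le16e^{-4}<1$ on $[-\frac12,\frac12]$. Take $s_n\in\D$ integer valued, with $\|s_n-ns\|\le1$, and nondecreasing on $[0,1]$.

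On $[0,1)$ there are no departures, so $E_n=N_n\wedge s_n$ and $E(t)=t$ there. On $[\frac54,2]$ we therefore have $C(u)=\frac54-(c\,\omega)(u-\frac32)$. Since $I(u)=u$ and $C$ is continuous, the maximum of $I\wedge C$ over $[0,2]$ equals $\frac54$ and is attained only at $u=\frac32$.

Fix $t\in(\frac32,2)$ and a small $r>0$. With probability tending to $1$, the supremum in \eqref{maxmin} is determined by the times $u=\frac32+x$ with $|x|\le r$, and $C_n<N_n$ at those times. Using $C_n(u)=s_n(u)+E_n(u-1)$, we obtain
\[
\hat E_n(t)=\sup_{|x|\le r}\Bigl[\min\bigl\{\hat N_n(\tfrac12+x),\ \sqrt n\,\omega(x)\bigr\}-\sqrt n\,c(x)\omega(x)\Bigr]+o_P(1).
\]

Put $y\equiv\sqrt n\,\omega(x)$ and $a_n\equiv\hat N_n(\frac12)$. Since $c\ge\frac14$, only values $y=O_P(1)$ matter. For these, $x\to0$, so we may replace $\hat N_n(\frac12+x)$ by $a_n$. For $y$ in a compact subset of $(0,\infty)$, we have $x^{-2}=\log\sqrt n+O(1)$. Hence $c(x)=c_n+o(1)$, where $c_n\equiv c((\log\sqrt n)^{-1/2})$. For small $y$, replacing $c(x)$ by $c_n$ causes an error of at most $y$. Therefore
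\[
\hat E_n(t)=\sup_{y\ge0}\bigl[a_n\wedge y-c_ny\bigr]+o_P(1)=a_n-c_na_n^++o_P(1).
\]

For $t\in(\frac52,3)$, it follows that
\[
\hat X_n(t)=\hat N_n(t)-\hat E_n(t-1)=\hat N_n(t)-\hat N_n(\tfrac12)+c_n\hat N_n(\tfrac12)^++o_P(1).
\]
Every $c_*\in[\frac14,\frac34]$ is a limit point of $\{c_n\}$. Along a subsequence with $c_n\to c_*$, the limit in distribution is $\hat N(t)-\hat N(\frac12)+c_*\hat N(\frac12)^+$, where $\hat N$ is a standard Brownian motion. Its mean is $c_*/(2\sqrt\pi)$, so different values of $c_*$ give different laws.\qed

\end{document}
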